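\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fk}{\mathfrak{k}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\OS}{OS}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Koszul models and rational homotopy theory of arbitrary graphic arrangements}
\author{Claude}
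\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph and a smooth complex curve $C$ determine an arrangement of diagonals in a power of $C$. Bibby and Hilburn used Koszul duality to describe the rational homotopy type of the complement $X$ when the graph is chordal and $C$ is projective of positive genus. For every graph and every curve, we construct a finite dimensional Koszul model of $X$ and a finitely presented DG Lie algebra that computes all of its rational homotopy groups. For $C\neq\P^1$, we find the graded dimensions of the Malcev Lie algebra in terms of cliques. We also show that the first nonzero higher rational homotopy group has degree $\ell-2$, where $\ell$ is the length of a shortest hole, and that its minimal generators correspond to the shortest holes. In particular, $X$ is rationally $K(\pi,1)$ if and only if the graph is chordal and $C\neq\P^1$.
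\end{abstract}

\section{Introduction}

This paper concerns the space $X_\Gamma$ of configurations of points on a smooth complex curve $C$, labeled by the vertices of a graph $\Gamma$, in which adjacent points may not collide. When $C$ is $\C$, $\C^\times$, or an elliptic curve, $X_\Gamma$ is the complement of a linear, toric, or abelian arrangement. A hole of $\Gamma$ is an induced cycle of length at least four, and $\Gamma$ is chordal if it has no holes.

The space $X_\Gamma$ has a finite dimensional model $A_\Gamma$. This is the Orlik--Solomon algebra in the linear case, and is due to Bibby \cite{bibby} and Dupont \cite{dupont} in the projective case. What is known about its homotopy depends on the graph.
\begin{itemize}
\item For chordal graphs and projective curves of positive genus, Bibby and Hilburn \cite{BH} showed that $A_\Gamma$ is Koszul, that the standard complex of the dual Lie algebra is the minimal model, and that $X_\Gamma$ is rationally $K(\pi,1)$. They also treated $\C^\times$. Complete graphs had been treated by Bezrukavnikov \cite{bez}, and the linear case in \cite{SY,PY}.
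\item For arbitrary graphs and projective curves, Berceanu, M\u acinic, Papadima, and Popescu \cite{BMPP} presented the Malcev Lie algebra of the fundamental group.
\item For arbitrary graphs and $C=\C$, the algebra $A_\Gamma$ is Koszul only if $\Gamma$ is chordal \cite[Theorem~6.4]{SS}. Lima-Filho and Schenck \cite{LFS} proved the lower central series formula conjectured in \cite{SS}. Papadima and Suciu \cite{PS} studied the first nonzero higher homotopy group of hypersolvable arrangements, which include those of triangle-free graphs. Khoroshkin and Lyskov \cite{KL} computed the homotopy Lie algebra for cycles, and they list the description of the rational homotopy type for general graphs as an open question.
\end{itemize}

Our first result extends the duality of \cite{BH} to all graphs and all curves, including $\P^1$. Since $A_\Gamma$ need not be Koszul, we change the model. We start from the complete graph and adjoin, for each non-adjacent pair, a Thom class that allows the two points to collide. The result is always a Koszul model of $X_\Gamma$ (Theorem \ref{koszulthm}). Its dual is a DG Lie algebra $D_\Gamma$ with generators in degrees $0$ and $1$ and an explicit quadratic-linear presentation. The standard complex of $D_\Gamma$ is a Sullivan model of $X_\Gamma$, so the homology of $D_\Gamma$ gives the rational homotopy groups in all degrees (Theorem \ref{dualitythm}).

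Our second result computes this homology up to its first nonzero group of positive degree, for $C\neq\P^1$ (Theorem \ref{mainthm}). Suppose that $C$ has genus $g$ and $k$ punctures. The Lie algebra $L=H_0(D_\Gamma)$, whose completion is the Malcev Lie algebra, is graded by weight, and we prove that
\begin{equation}\label{lcs}
\prod_{p\geq1}(1-t^p)^{\dim L_p}=\prod_{j\geq0}\bigl(1-2gt+(1-k-j)t^2\bigr)^{\nu_j},
\quad\text{where}\quad
\sum_j\nu_jy^j=\sum_{S\text{ a clique}}(y-1)^{|S|-1}.
\end{equation}
For $C=\C$ this is the formula of \cite{LFS}. If $\ell$ is the length of a shortest hole, then the rational homotopy groups of degrees $2,\dots,\ell-3$ vanish, and the one of degree $\ell-2$ has one minimal generator over $L$ for each hole of length $\ell$. Thus the description of the minimal model in \cite{BH} holds through degree $\ell-3$ and fails in degree $\ell-2$. It follows that $X_\Gamma$ is rationally $K(\pi,1)$ exactly when $\Gamma$ is chordal and $C\neq\P^1$ (Corollary \ref{kpo}). For linear arrangements that are not graphic, Koszulity does not force supersolvability \cite{LLM}. We do not obtain a closed formula for the ranks of the higher homotopy groups.

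The use of Gr\"obner bases followed by nonhomogeneous duality comes from \cite{bez,BH}. The proof that our model is correct uses deletion and contraction, which was applied to these spaces in \cite{EH}. Lemma \ref{freelemma} is a truncated form of Terao's factorization over a modular flat \cite{terao}. The vanishing range is analogous to the theorem of \cite{EGHP} on linear syzygies of quadratic monomial ideals.

Section 2 recalls the model $A_\Gamma$. In Section 3, we construct the Koszul model and measure the effect of holes on $A_\Gamma$. Section 4 contains the tools we need from rational homotopy theory and quadratic duality. The main theorems are proved in Section 5.

\section{Cohomology}

In this section, we present the model $A_\Gamma$ in a form that covers all curves at once. Coefficients are rational, and all DGAs are graded-commutative.

\subsection{Definitions}

Let $\Gamma=(\V,\E)$ be a finite simple graph, and write $\Gamma[S]$ for the subgraph induced on $S\subseteq\V$. A \textbf{clique} is a nonempty set of pairwise adjacent vertices. Let $\ell(\Gamma)$ be the least length of a hole, or $\infty$ if $\Gamma$ is chordal. Let $C$ be the complement of $k\geq0$ points in a smooth connected projective curve $\overline C$ of genus $g$, and put
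$$X_\Gamma=\{z\in C^\V\mid z_u\neq z_v\text{ for all }uv\in\E\}.$$

If $k=0$, let $C_0=C$. If $k>0$, let $C_0$ be obtained by filling in all punctures but one. Put $Q=C_0\setminus C$ and $H=H^*(C_0)$. Then $H^+$ has a basis consisting of $x^i,y^i$ for $1\leq i\leq g$, together with the point class $\omega$ if $k=0$. We have $x^iy^i=-y^ix^i=\omega$, and the other products vanish. When $k>0$, we read $\omega$ as $0$. The letter $h$ always denotes a member of this basis.

Let $W=Q\sqcup\V$, and let $\Gamma^+$ be the graph on $W$ obtained from $\Gamma$ by joining each point of $Q$ to every other element of $W$. It has the same holes as $\Gamma$. For $v\in\V$, let $h_v\in H^{\otimes\V}$ be the copy of $h$ at $v$, and put $h_q=0$ for $q\in Q$. For distinct $u,v\in W$, set
$$\Delta_{uv}=\omega_u+\omega_v-\sum_{i=1}^g(x_u^iy_v^i+x_v^iy_u^i).$$
Identifying two vertices $u,v\in\V$ sends $\Delta_{uv}$ to $\chi\omega_u$, where $\chi=2-2g$.

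\subsection{The Orlik--Solomon Model}

Take a generator $g_e$ of degree one for each edge $e$ of $\Gamma^+$. For a list of edges $T=(e_1,\dots,e_m)$, put $g_T=g_{e_1}\cdots g_{e_m}$ and $\partial g_T=\sum_j(-1)^jg_{e_1}\cdots\hat g_{e_j}\cdots g_{e_m}$. Define $A_\Gamma$ to be $H^{\otimes\V}\otimes\Lambda(g_e)$ modulo
\begin{enumerate}[(i)]
\item $g_{qq'}$ for $q,q'\in Q$,
\item $\partial g_Z$ for each cycle $Z$ of $\Gamma^+$, and
\item $(h_u-h_v)g_{uv}$ for each edge $uv$ of $\Gamma^+$,
\end{enumerate}
with differential $dh_v=0$ and $dg_{uv}=\Delta_{uv}$. In (ii), triangles and holes suffice, since the relation of a cycle with a chord follows from those of two shorter cycles. The differential preserves the \textbf{weight}, which is $1$ for $x^i_v,y^i_v$ and $2$ for $\omega_v,g_e$.

Choose a total order on $W$ with $Q$ first, and a total order on the edges of $\Gamma^+$ with the edges inside $Q$ first. A \textbf{broken circuit} is a cycle with its least edge removed. A set of edges is \textbf{nbc} if it contains no broken circuit and no edge inside $Q$. Such a set is a forest on $W$ in which no component contains two points of $Q$. The least element of a component is its \textbf{root}.

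\begin{lemma}\label{basislemma}
\begin{enumerate}
\item $A_\Gamma$ has a basis consisting of the monomials $\eta g_T$, where $T$ is nbc and $\eta$ is a product of classes $h_r$ at distinct roots $r\in\V$ of $T$.
\item Let $e=uv$ be a non-adjacent pair in $\V$, and let $\Gamma/e$ be the simple graph obtained by identifying $u$ and $v$. There is an exact sequence of vector spaces
$$0\to A_\Gamma\to A_{\Gamma+e}\xrightarrow{\ \res\ }A_{\Gamma/e}\to0,$$
where, for $a,a'\in A_\Gamma$, $\res(a+g_ea')$ is the image of $a'$ under the identification.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard $Q$ as a subset of $\C$. The quotient of $\Lambda(g_e)$ by (i) and (ii) is the Orlik--Solomon algebra of the affine hyperplanes $z_u=z_v$ for $uv\in\E$ and $z_v=q$ for $q\in Q$. It is a direct sum of pieces $\OS_\lambda$ indexed by flats. These are the partitions $\lambda$ of $W$ into connected blocks, each with at most one point of $Q$. Imposing (iii) gives
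\begin{equation}\label{flats}
A_\Gamma=\bigoplus_\lambda H^{\otimes\{\text{blocks of $\lambda$ missing $Q$}\}}\otimes\OS_\lambda.
\end{equation}
Both statements follow, one flat at a time, from the nbc basis and the deletion--restriction sequence of Orlik--Solomon algebras \cite[Chapter~3]{OT}.
\end{proof}

Dupont's theorem \cite{dupont} concerns a family of smooth hypersurfaces in a smooth projective variety that is locally a hyperplane arrangement. It says that the sum of $H^*(S)\otimes\OS_S$ over the strata $S$, with the Gysin differential, is a model for the complement.

\begin{theorem}\label{modelthm}
The DGA $A_\Gamma$ is a model for $X_\Gamma$.
\end{theorem}
\begin{proof}
Define $A'$ in the same way as $A_\Gamma$, but with $\overline C$ in place of $C_0$ and with all $k$ punctures in place of $Q$. Lemma \ref{basislemma} applies to $A'$, and \eqref{flats} identifies it with Dupont's model for $X_\Gamma\subseteq\overline C^\V$. If $k=0$, we are done.

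Otherwise, let $q_0$ be the puncture of $C_0$, so that $A_\Gamma=A'/(\omega_v,g_{q_0v})$. Order the edges so that the $q_0v$, in the order of $\V$, come directly after the edges between punctures. An nbc set for $A'$ then consists of an nbc set $T$ for $A_\Gamma$ and edges $q_0r$ for some of the roots $r\in\V$ of $T$. So $A'$ has the basis $g_T\prod_r\beta_r$, where $r$ runs over these roots and $\beta_r\in\{1,x^i_r,y^i_r,\omega_r,g_{q_0r}\}$. Filter by $|T|$. The associated graded differential is $g_{q_0r}\mapsto\omega_r$, so $A'\to A_\Gamma$ is a quasi-isomorphism.
\end{proof}

\section{Koszulity}

Given a DGA with a chosen set of generators, filter it by word length. We call it a \textbf{Koszul DGA} if the associated graded algebra is Koszul and $d$ raises length by at most one. The generators need not have degree one.

\subsection{Arbitrary Graphs}

Let $K$ be the complete graph on $\V$. For each non-adjacent pair $u,v\in\V$, take a variable $\tau_{uv}=\tau_{vu}$ of degree two and weight two. Put $\tau_{uv}=0$ when $uv$ is an edge of $\Gamma^+$. Define $R_\Gamma$ to be $A_K[\tau_{uv}]$ modulo the relations
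\begin{enumerate}
\item[(R1)] $(h_u-h_v)\tau_{uv}=(g_{uw}-g_{vw})\tau_{uv}=(\tau_{uw}-\tau_{vw})\tau_{uv}=0$ for $w\in W\setminus\{u,v\}$,
\item[(R2)] $g_{uv}\tau_{uv}=(\tau_{uv}-\chi\omega_u)\tau_{uv}=0$,
\end{enumerate}
with differential
$$dh_v=d\tau_{uv}=0,\qquad dg_{uv}=\Delta_{uv}-\tau_{uv}.$$
This is well defined. The new terms in the differentials of $(h_u-h_v)g_{uv}$ and of the triangle relations vanish by (R1), as does the differential of $(g_{uw}-g_{vw})\tau_{uv}$. Finally, $d(g_{uv}\tau_{uv})=(\chi\omega_u-\tau_{uv})\tau_{uv}=0$.

We take as generators the $h_v$, including $\omega_v$ if $k=0$, and the $g_{uv}$ and $\tau_{uv}$ that have not been set to zero. For $u<v$, the generators $g_{uv}$ and $\tau_{uv}$ have \textbf{head} $v$ and \textbf{tail} $u$. The generator $h_v$ has head $v$ and no tail. A monomial is \textbf{normal} if
\begin{enumerate}
\item[(N1)] no two factors have the same head,
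\item[(N2)] the head of a factor $\tau_{uv}$ is not the tail of any factor, and
\item[(N3)] any two factors $\tau_{uv},\tau_{uw}$ with the same tail have non-adjacent heads.
\end{enumerate}
Each of these conditions involves only two factors at a time.

\begin{lemma}\label{normallemma}
The normal monomials form a basis of $R_\Gamma$. Moreover, $R_\Gamma$ is the direct sum of $A_K$ and the ideal generated by the $\tau_{uv}$.
\end{lemma}
\begin{proof}
Order the generators by head, and order those of the same type and head by tail. Extend this to a total order, and use the resulting length-lexicographic order on monomials. We rewrite each quadratic monomial that is not normal. A product $h_wh'_w$ is $0$ or $\pm\omega_w$. For distinct $u,v<w$, the other violations of (N1) are rewritten by
\begin{gather*}
h_wg_{uw}=h_ug_{uw},\qquad h_w\tau_{uw}=h_u\tau_{uw},\qquad g_{uw}g_{vw}=g_{uv}(g_{vw}-g_{uw}),\\
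g_{uw}\tau_{vw}=g_{uv}\tau_{vw},\qquad \tau_{uw}\tau_{vw}=\tau_{uv}\tau_{vw},\qquad g_{uw}^2=g_{uw}\tau_{uw}=0,\qquad \tau_{uw}^2=\chi\omega_u\tau_{uw}.
\end{gather*}
For $u<v<w$, violations of (N2) are rewritten by $g_{vw}\tau_{uv}=g_{uw}\tau_{uv}$ and $\tau_{vw}\tau_{uv}=\tau_{uw}\tau_{uv}$. A violation of (N3) is zero, since $\tau_{uw}\tau_{uv}=\tau_{vw}\tau_{uv}$ and $\tau_{vw}=0$. Each nonzero term produced is either shorter or has one factor replaced by a smaller generator. Hence the normal monomials span.

To prove independence, we build the algebra directly, using the excess intersection formula for diagonals. For a partition $\lambda$ of $\V$, let $A_\lambda$ be the algebra of the complete graph on the blocks of $\lambda$. Merging blocks defines algebra maps $\rho$ between these algebras, which send $g_{bb'}$ to zero when $b$ and $b'$ are merged. For a union of blocks $b$, let $r_b(\lambda)$ be $|b|$ minus the number of blocks in $b$. On $\bigoplus_\lambda A_\lambda\tau_\lambda$, define
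$$(a\tau_\lambda)(a'\tau_{\lambda'})=\rho(a)\rho(a')\prod_{b\in\lambda\vee\lambda'}(\chi\omega_b)^{r_b(\lambda)+r_b(\lambda')-(|b|-1)}\ \tau_{\lambda\vee\lambda'}.$$
The exponents are nonnegative by semimodularity. The product is associative, since either way of computing a triple product gives the exponents $r_b(\lambda)+r_b(\lambda')+r_b(\lambda'')-(|b|-1)$. The summands for which some block contains an edge of $\Gamma$ form an ideal. Let $R'$ be the quotient.

Send $A_K$ to the summand of the discrete partition, and send $\tau_{uv}$ to $\tau_\lambda$, where $\{u,v\}$ is the only nontrivial block of $\lambda$. The relations (R1) and (R2) hold, so we obtain a map $R_\Gamma\to R'$. The $\tau$-factors of a normal monomial form disjoint stars, each centered at its least vertex and spanning no edge of $\Gamma$. Their product is $\tau_\lambda$ for the partition into these stars, and each partition in $R'$ arises once. The other factors involve only $Q$ and the least vertices of blocks, and they have distinct heads. Such products form the basis of $A_\lambda$ in Lemma \ref{basislemma}, for the order of edges by head and then by tail. So the normal monomials map bijectively to a basis of $R'$, and $R_\Gamma\cong R'$.
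\end{proof}

\begin{theorem}\label{koszulthm}
For every graph $\Gamma$ and every curve $C$, $R_\Gamma$ is a Koszul DGA, and the natural map $A_\Gamma\to R_\Gamma$ is a quasi-isomorphism.
\end{theorem}
\begin{proof}
The rewriting rules do not increase length, so the normal monomials are also a basis of $\gr R_\Gamma$. Hence the quadratic parts of the rules form a Gr\"obner basis. A free graded-commutative algebra modulo quadratic monomials is Koszul \cite{froberg}, and therefore so is $\gr R_\Gamma$. The differential raises length by at most one.

For the second statement, we induct on the number of non-adjacent pairs. If there are none, then $R_\Gamma=A_\Gamma$. Otherwise, let $e=uv$ be such a pair, and order $\V$ so that $u<v$ are its two least elements. Setting $\tau_e=0$ in the presentation of $R_\Gamma$ gives $R_{\Gamma+e}$. Setting the coefficients of $\tau_e$ in (R1) and (R2) to zero identifies $u$ with $v$, kills $g_e$, and sends $\tau_e$ to $\chi\omega_u$. The result is $R_{\Gamma/e}$. Both quotient maps commute with $d$. Multiplication by $\tau_e$ therefore induces a surjective chain map $R_{\Gamma/e}\to\tau_eR_\Gamma$. It takes normal monomials to distinct normal monomials, so it is bijective. We obtain an exact sequence of complexes
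$$0\to\tau_eR_{\Gamma/e}\to R_\Gamma\to R_{\Gamma+e}\to0.$$

By Lemmas \ref{basislemma} and \ref{normallemma}, we have $A_\Gamma\subseteq A_{\Gamma+e}\subseteq A_K\subseteq R_\Gamma$. On $A_{\Gamma+e}$, the differential of $R_\Gamma$ is that of $A_{\Gamma+e}$ minus $\tau_e\res$. Thus $B=A_{\Gamma+e}\oplus\tau_eA_{\Gamma/e}$ is a subcomplex of $R_\Gamma$. The inclusion $B\to R_\Gamma$ is a quasi-isomorphism by induction and the five lemma. Finally, $B/A_\Gamma$ is acyclic, because $\res:A_{\Gamma+e}/A_\Gamma\to A_{\Gamma/e}$ is bijective.
\end{proof}

\subsection{Holes}\label{holesubsection}

In this subsection, we ignore the differential of $A_\Gamma$.

\begin{lemma}\label{freelemma}
Let $S\subseteq\V$. Suppose that every path in $\Gamma$ that joins two non-adjacent vertices of $S$, with no interior vertex in $S$, has at least $n$ edges. Then $A_\Gamma$ has a homogeneous free $A_{\Gamma[S]}$-submodule $F$ such that $A_\Gamma/F$ lies in degrees $\geq n$ and weights $\geq2n$.
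\end{lemma}
\begin{proof}
Put $S^+=Q\cup S$. Order $W$ so that $S$ comes directly after $Q$. Order the edges so that the remaining edges inside $S^+$ come directly after those inside $Q$. Call a basis monomial $\eta_1g_{T_1}$ of $A_\Gamma$ \emph{outer} if no component of $T_1$ contains two elements of $S^+$ and $\eta_1$ involves no vertex of $S$.

Let $\eta_0g_{T_0}$ be a basis monomial of $A_{\Gamma[S]}$, and let $\eta_1g_{T_1}$ be outer. Then $T=T_0\cup T_1$ is a forest, and any path in $T$ between two elements of $S^+$ lies in $T_0$. Suppose that $T$ contains a broken circuit $Z-e$. If $e$ lies inside $S^+$, then $Z-e\subseteq T_0$. If not, then no edge of $Z$ lies inside $S^+$, and $Z-e\subseteq T_1$. Both are impossible, so $T$ is nbc. The roots of $T$ in $S^+$ are those of $T_0$, and its other roots are those of $T_1$ outside $S^+$. Hence the products $\eta_0g_{T_0}\cdot\eta_1g_{T_1}$ are, up to sign, distinct basis monomials. The outer monomials therefore generate a free submodule $F$.

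Let $\eta g_T$ be a basis monomial that is not one of these products. Then the edges of $T$ that are not inside $S^+$ contain a path whose ends lie in $S^+$ and whose interior does not meet $S^+$. If the ends were adjacent, this path would be a broken circuit. So the ends are non-adjacent vertices of $S$, and $|T|\geq n$.
\end{proof}

Fix $v\in\V$. Let $S_0$ be its set of neighbors in $\Gamma$, and put $S_1=\V\setminus\{v\}$, $S_2=S_0\cup\{v\}$, and $A_i=A_{\Gamma[S_i]}$. An element of $\Tor_j$ of internal degree $a$ is given degree $a-j$. Let
$$\mu:\Tor^{A_0}(A_1,A_2)\to A_1\otimes_{A_0}A_2\to A_\Gamma$$
be the projection to $\Tor_0$ followed by multiplication.

\begin{proposition}\label{torprop}
Let $4\leq m\leq\ell(\Gamma)$ be an integer. Then $\mu$ is surjective, and its kernel $N$ lies in degrees $\geq m-1$ and weights $\geq2m-2$. The part of $N$ of degree $m-1$ equals its part of weight $2m-2$. Its dimension is at most the number of holes of length $m$ through $v$.
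\end{proposition}
\begin{proof}
Every edge and triangle of $\Gamma^+$ lies in $\Gamma[S_1]^+$ or $\Gamma[S_2]^+$, as does every hole avoiding $v$. So $A_\Gamma$ is the quotient of $A_1\otimes_{A_0}A_2$ by the elements $\partial g_Z$ for the holes $Z$ through $v$. Such an element has degree $|Z|-1$ and weight $2|Z|-2$. It remains to show that $\Tor_j$ lies in degrees $\geq m$ and weights $\geq2m$ for $j\geq1$.

Consider a shortest path in $\Gamma[S_1]$ that joins two non-adjacent vertices of $S_0$ and has no interior vertex in $S_0$. Together with $v$, it forms a hole, so it has at least $m-2$ edges. Lemma \ref{freelemma} thus gives free $A_0$-submodules $F_1\subseteq A_1$ and $F_2\subseteq A_2$, with $n=m-2$ and $n=2$ respectively. For $j\geq1$, the long exact sequences give injections
$$\Tor_j^{A_0}(A_1,A_2)\hookrightarrow\Tor_j^{A_0}(A_1/F_1,A_2)\hookrightarrow\Tor_j^{A_0}(A_1/F_1,A_2/F_2).$$
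The last group is a subquotient of $(A_1/F_1)\otimes(A_0^+)^{\otimes j}\otimes(A_2/F_2)$, which lies in internal degrees $\geq m+j$ and weights $\geq2m$.
\end{proof}

\section{Rational Homotopy Theory and Quadratic Duality}

In this section, DGAs and DG Lie algebras carry a weight grading, which is preserved by all maps, and they are finite dimensional in each weight. A DGA has the form $A=\Q\oplus A^+$, with $A^+$ in positive degrees and weights. A DG Lie algebra $(D,\delta)$ has positive weights and nonnegative homological degrees. Duals are taken weight by weight. All the spectral sequences below converge, since they are finite in each weight.

\subsection{Rational Homotopy Theory}

Write $\Omega(D)$ for the standard (Chevalley--Eilenberg) complex of $D$. It is a Sullivan algebra whose generators of degree $j+1$ are dual to $D_j$. In the other direction, choose a homogeneous basis $\{\beta\}$ of $A^+$. The \textbf{Quillen construction} $\LL(A)$ is the free graded Lie algebra on elements $l_\beta$ with the weight of $\beta$ and degree $|\beta|-1$. Its differential is determined by requiring that $\Theta=\sum\beta\otimes l_\beta$ satisfy
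\begin{equation}\label{mc}
d\Theta+\delta\Theta+\tfrac12[\Theta,\Theta]=0.
\end{equation}
Here $\delta(a\otimes l)=(-1)^{|a|}a\otimes\delta l$ and $[a\otimes l,a'\otimes l']=(-1)^{|l||a'|}aa'\otimes[l,l']$.

We use the following standard facts. See \cite[Appendix~B]{quillen}, \cite[\S\S14, 21, 22]{FHT}, and \cite[Chapter~11]{LV}, and for the homotopy groups of the $\Q$-completion $\Q_\infty(X)$, see \cite[Theorem~12.8]{BG}.

\begin{theorem}\label{standard}
\begin{enumerate}
\item The contravariant functors $\Omega$ and $\LL$ preserve quasi-isomorphisms. The natural maps $\Omega\LL(A)\to A$ and $\LL\Omega(D)\to D$ are quasi-isomorphisms.
\item If $D$ is free as a graded Lie algebra, then $H^{j+1}(\Omega D)$ is naturally dual to $H_j(D/[D,D])$ for $j\geq0$.
\item If $A$ has zero differential, then the enveloping algebra of $H(\LL(A))$ is $\Ext_A(\Q,\Q)$.
\item Suppose that $A$ is a model for a connected space $X$ of finite type, and put $\fg=H(\LL(A))$. The generators of degree $j+1$ in the minimal model of $X$ are dual to $\fg_j$, and those of degree one generate $\Omega(\fg_0)$. The weight completion of $\fg_0$ is the Malcev Lie algebra of $\pi_1X$. For $j\geq1$, the weight completion of $\fg_j$ is $\pi_{j+1}\Q_\infty(X)$.
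\end{enumerate}
\end{theorem}

We call $X$ \textbf{rationally $K(\pi,1)$} if $\pi_j\Q_\infty(X)=0$ for all $j\geq2$. The next lemma is a form of the relative Hurewicz theorem.

\begin{lemma}\label{hurewicz}
Let $A$ have zero differential, and let $f:\LL(A)\to P$ be a map of DG Lie algebras for which $H^*(\Omega P)\to A$ is surjective. Suppose that the kernel $N$ lies in degrees $\geq n+2$ and weights $\geq p$, where $n\geq1$, and that $N^{n+2}$ is the weight $p$ part of $N$. Let $\fk=\ker H(f)$. Then $\fk_j=0$ for $j<n$. The part of $\fk$ of weight $\leq p$ lies in degree $n$ and weight $p$, has dimension at most $\dim N^{n+2}$, and generates $\fk_n$ as an $H_0(\LL(A))$-module.
\end{lemma}
\begin{proof}
Adjoin free generators to $\LL(A)$, one weight at a time, to kill the homology of the cone of $f$. This factors $f$ as $\LL(A)\to P'\to P$, where the second map is a quasi-isomorphism and $P'$ is obtained by adjoining a space $Y$ of generators. The boundary of each new generator involves only $\LL(A)$ and new generators of smaller weight. By Theorem \ref{standard}(2) and the surjectivity hypothesis, $Y_j$ is dual to $N^{j+1}$.

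Hence $P'$ agrees with $\LL(A)$ in degrees $\leq n$. In degree $n+1$, it is the sum of $\LL(A)_{n+1}$ and the $\LL(A)_0$-module generated by $Y_{n+1}$. In weights $\leq p$, it is $\LL(A)\oplus Y_{n+1}$. So $\fk_j=0$ for $j<n$, and the classes of $\delta Y_{n+1}$ generate $\fk_n$ and span the part of $\fk$ of weight $\leq p$.
\end{proof}

\subsection{Nonhomogeneous Quadratic Duality}

We need a variant of the duality of \cite{priddy,positselski} in which both the relations and the differential may have linear and quadratic parts.

Let $R$ be a Koszul DGA, and choose a homogeneous basis $\{\beta\}$ of $R^+$ adapted to the length filtration. Give $l_\beta$ the \textbf{syzygy degree} $\operatorname{length}(\beta)-1$, and extend this additively to $\LL(R)$. By Theorem \ref{standard}(3), Koszulity of $\gr R$ means that $H(\LL(\gr R,0))$ lies in syzygy degree zero. Put $\theta=\sum\beta\otimes l_\beta$, where now $\beta$ has length one. The \textbf{dual} $D$ of $R$ is generated by these $l_\beta$. Its relations are the coefficients of the basis elements of length two in $d\theta+\frac12[\theta,\theta]$. Its differential is given by the coefficients of those of length one in equation \eqref{mc} for $\theta$.

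\begin{proposition}\label{dualityprop}
The dual $D$ is a DG Lie algebra, and the projection $\LL(R)\to D$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
Write $\LL^{(i)}$ for the part of $\LL(R)$ of syzygy degree $i$. Multiplication does not raise length, and $d$ raises it by at most one. Hence $\delta=\delta_{-1}+\delta_0+\delta_1+\cdots$, where $\delta_i$ changes the syzygy degree by $i$. The differential $\delta_{-1}$ is the sum of the differential of $\LL(\gr R,0)$, which preserves total length, and a term dual to $d$, which lowers it. Filtering by total length shows that the homology of $\delta_{-1}$ lies in syzygy degree zero.

Now consider the DG ideal
$$I=\LL^{(\geq1)}+\delta\LL^{(\geq1)}=\LL^{(\geq1)}\oplus\delta_{-1}\LL^{(1)}.$$
It is acyclic for $\delta_{-1}$. Filter it by syzygy degree minus homological degree, which $\delta_{-1}$ preserves and the other $\delta_i$ raise. This shows that $I$ is acyclic for $\delta$. Finally, $\LL(R)/I$ is the quotient of the free Lie algebra $\LL^{(0)}$ by the elements $\delta_{-1}l_\beta$ with $\beta$ of length two. By \eqref{mc}, this quotient is $D$.
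\end{proof}

\section{Topology of $X_\Gamma$}

We first compute the dual of $R_\Gamma$. We then study its homology, starting with the simpler problem in which the differential of $A_\Gamma$ is set to zero.

\subsection{The Dual Lie Algebra}

Let $D_\Gamma$ be the graded Lie algebra with the following generators, where $c_{uv}=c_{vu}$ and $s_{uv}=s_{vu}$.
\begin{center}
\begin{tabular}{llcc}
generator & indices & degree & weight\\ \hline
$a^i_v,\ b^i_v$ & $v\in\V$, $1\leq i\leq g$ & 0 & 1\\
$c_{uv}$ & distinct $u,v\in W$, not both in $Q$ & 0 & 2\\
$s_{uv}$ & distinct non-adjacent $u,v\in\V$ & 1 & 2\\
$\sigma_v$ & $v\in\V$, present only if $k=0$ & 1 & 2
\end{tabular}
\end{center}
In the relations, $u,v,w$ are distinct, and $\gamma_{uv}$ stands for either $c_{uv}$ or $s_{uv}$. A relation is imposed whenever all the generators in it exist.
\begin{enumerate}[(i)]
\item $[a^i_u,b^i_v]=c_{uv}$, and every other bracket of two generators with disjoint sets of subscripts is zero,
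\item $[a^i_u+a^i_v,\gamma_{uv}]=[b^i_u+b^i_v,\gamma_{uv}]=0$,
\item $[\sigma_u+\sigma_v,c_{uv}]=0$ and $[\sigma_u+\sigma_v,s_{uv}]=(g-1)[s_{uv},s_{uv}]$,
\item $[c_{uw}+c_{vw},\gamma_{uv}]=0$,
\item $[s_{uv},s_{uw}]+[s_{uv},s_{vw}]+[s_{uw},s_{vw}]=0$.
\end{enumerate}
The differential vanishes in degree zero, and
$$\delta s_{uv}=c_{uv},\qquad\delta\sigma_v=-\sum_{i=1}^g[a^i_v,b^i_v]-\sum_{u\neq v}c_{uv}.$$
Put $\fg=H(D_\Gamma)$ and $L=\fg_0$. Thus $L$ is obtained from the degree zero part of $D_\Gamma$ by killing $c_{uv}$ for the non-adjacent pairs, and by killing the $\delta\sigma_v$ if $k=0$. For projective curves, this recovers the Lie algebras of \cite{BH,BMPP}.

\begin{theorem}\label{dualitythm}
Let $\Gamma$ be any graph and $C$ any smooth connected complex curve.
\begin{enumerate}
\item $D_\Gamma$ is the dual of the Koszul DGA $R_\Gamma$, and $\fg\cong H(\LL(A_\Gamma))$.
\item The standard complex $\Omega(D_\Gamma)$ is a Sullivan model for $X_\Gamma$.
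\item The weight completion of $L$ is the Malcev Lie algebra of $\pi_1X_\Gamma$. For every $j\geq1$, the weight completion of $H_j(D_\Gamma)$ is $\pi_{j+1}\Q_\infty(X_\Gamma)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $a,b,\sigma,c,s$ be dual to $x,y,\omega,g,\tau$. In $\frac12[\theta,\theta]$, two distinct generators $\beta,\beta'$ contribute $\beta\beta'\otimes[l_\beta,l_{\beta'}]$, provided that we write an odd generator first whenever there is one. A single generator contributes $\frac12\beta^2\otimes[l_\beta,l_\beta]$. We expand in normal monomials, using the rules in Lemma \ref{normallemma}.

The coefficient of $\tau_{uv}$ in \eqref{mc} is $\delta s_{uv}-c_{uv}$. The coefficient of $\omega_v$ is $\delta\sigma_v+\sum_uc_{uv}+\sum_i[a^i_v,b^i_v]$. These give the differential.

A product of generators with disjoint subscripts is normal, and no other product contributes to it. The only contribution of $d\theta$ in length two is $-x^i_uy^i_v\otimes c_{uv}$. This gives (i).

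For $u<v$ in $\V$, the monomial $h_ug_{uv}$ also arises from $h_vg_{uv}$, and $h_u\tau_{uv}$ also arises from $h_v\tau_{uv}$. In addition, $\frac12\tau_{uv}^2=(1-g)\omega_u\tau_{uv}$. These give (ii) and (iii).

For $u<v<w$ with $v\in\V$, the coefficients of $g_{uv}g_{uw}$ and $g_{uv}g_{vw}$ are $[c_{uv}+c_{vw},c_{uw}]$ and $[c_{uv}+c_{uw},c_{vw}]$. Their sum is the third such relation, up to sign. For $u<v$ and any other $w$, the monomial $g_{uw}\tau_{uv}$ also arises from $g_{vw}\tau_{uv}$. These give (iv).

For a triple spanning no edge, the three products of two distinct $\tau$'s are equal, which gives (v). For any other triple, these products vanish. We have now accounted for all normal monomials of length two, so $D_\Gamma$ is the dual of $R_\Gamma$.

Proposition \ref{dualityprop} and Theorem \ref{koszulthm} give quasi-isomorphisms $D_\Gamma\leftarrow\LL(R_\Gamma)\to\LL(A_\Gamma)$. The remaining statements follow from Theorems \ref{modelthm} and \ref{standard}.
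\end{proof}

\subsection{The Underlying Algebra}

Put $\fe=H(\LL(A_\Gamma,0))$, and write $\fe_{j,p}$ for its part of degree $j$ and weight $p$.

We attach a class to each hole $Z$, say of length $m$. Let $E_Z=\Lambda(g_e\mid e\in Z)$ and $O_Z=E_Z/(\partial g_Z)$, with zero differential. The homology of $\LL(E_Z)$ lies in degree zero and weight two. In weight $2m-2$, the quotient $\LL(E_Z)/\LL(O_Z)$ is one dimensional and lies in degree $m-2$. Hence $H_{m-3}(\LL(O_Z))$ is one dimensional in weight $2m-2$. Choose a cycle representing a generator.

Since $Z$ has no chord, every other cycle of $\Gamma^+$ has at least two edges outside $Z$. Killing all generators except the $g_e$ with $e\in Z$ therefore defines a map $A_\Gamma\to O_Z$. It is a map of DGAs both for the differential $d$ and for the zero differential. So the chosen cycle gives classes in $\fg_{m-3}$ and $\fe_{m-3}$, which we both denote by $\xi_Z$.

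\begin{lemma}\label{holelemma}
Let $Z,Z'$ be holes of length $m$. The restriction of $\xi_{Z'}$ to $\Gamma[Z]$ is $\xi_Z$ if $Z'=Z$ and is zero otherwise, for either differential. The classes $\xi_Z\in\fe_{m-3,2m-2}$ are linearly independent.
\end{lemma}
\begin{proof}
The case $Z'=Z$ holds by construction. Otherwise, the image of $A_{\Gamma[Z]}\to O_{Z'}$ is generated by at most $m-2$ of the $g_e$. It is thus an exterior algebra, whose Quillen construction has no homology in positive degree. Finally, the algebra map $O_Z\to A_{\Gamma[Z]}$ is a section of $A_{\Gamma[Z]}\to O_Z$. So for the zero differential, the restriction of $\xi_Z$ is nonzero.
\end{proof}

\begin{proposition}\label{algebraprop}
Suppose that $C\neq\P^1$, and let $4\leq m\leq\ell(\Gamma)$ be an integer.
\begin{enumerate}
\item Formula \eqref{lcs} holds with $\fe_{0,p}$ in place of $L_p$.
\item $\fe_j=0$ for $0<j<m-3$.
\item The classes $\xi_Z$ for the holes of length $m$ form a basis of $\bigoplus_{j>0,\,p\leq2m-2}\fe_{j,p}$.
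\item These classes generate $\fe_{m-3}$ as an $\fe_0$-module.
\end{enumerate}
\end{proposition}
\begin{proof}
We induct on $n=|\V|$, allowing the empty graph.

Suppose first that $\Gamma$ is complete. Then $A_\Gamma$ is Koszul for its grading by degree. If $k>0$, this is Theorem \ref{koszulthm}, since all generators have degree one. If $k=0$, then $g\geq1$, and it is proved in \cite{bez} (see also \cite[\S3]{BH}). Hence $\fe=\fe_0$, which gives (2)--(4). Moreover, $\Omega(\fe_0)$ and $A_\Gamma$ have the same Euler characteristic in each weight. Counting normal monomials one head at a time gives
$$\prod_p(1-t^p)^{\dim\fe_{0,p}}=\prod_{j=0}^{n-1}\bigl(1-2gt+(1-k-j)t^2\bigr).$$
This is (1), because $\sum_{i\geq1}\binom ni(y-1)^{i-1}=1+y+\dots+y^{n-1}$.

Now suppose that $\Gamma$ is not complete. Choose a vertex $v$ that is not adjacent to all the others, and use the notation of Subsection \ref{holesubsection}. The sets $S_0,S_1,S_2$ are proper subsets of $\V$, and $S_1\cap S_2=S_0$.

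For any $S\subseteq\V$, killing the generators that involve a vertex outside $S$ defines a retraction of algebras $A_\Gamma\to A_{\Gamma[S]}$. Indeed, a cycle through such a vertex has two edges there, so its relation goes to zero. We obtain idempotent Lie endomorphisms $\epsilon_S$ of $\fe$ with $\epsilon_S\epsilon_{S'}=\epsilon_{S\cap S'}$. The image $\fe(S)$ of $\epsilon_S$ is the Lie algebra $\fe$ of the graph $\Gamma[S]$. Consequently,
\begin{equation}\label{split}
\fe=\fk\oplus\bigl(\fe(S_1)+\fe(S_2)\bigr)\qquad\text{and}\qquad\fe(S_1)\cap\fe(S_2)=\fe(S_0),
\end{equation}
where $\fk=\ker\epsilon_{S_1}\cap\ker\epsilon_{S_2}$.

Put $\LL_i=\LL(A_i,0)$ and $P=\LL_1\times_{\LL_0}\LL_2$, and let $f:\LL(A_\Gamma,0)\to P$ be the natural map. The maps $\LL_i\to\LL_0$ have sections, so $H(P)$ injects into $H(\LL_1)\oplus H(\LL_2)$. Thus $\fk=\ker H(f)$. We also have
$$\Omega(P)=\Omega(\LL_1)\otimes_{\Omega(\LL_0)}\Omega(\LL_2).$$
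This is a derived tensor product, since $\Omega(\LL_1)$ is a relative Sullivan algebra over $\Omega(\LL_0)$. The natural quasi-isomorphisms $\Omega(\LL_i)\to A_i$ therefore identify $H^*(\Omega P)\to A_\Gamma$ with the map $\mu$ of Proposition \ref{torprop}. Applying Lemma \ref{hurewicz} in degree $m-3$ and weight $2m-2$, we find the following.
\begin{itemize}
\item $\fk_j=0$ for $j<m-3$, and in particular $\fk_0=0$.
\item The part of $\fk$ of weight $\leq2m-2$ is $\fk_{m-3,2m-2}$, and it generates $\fk_{m-3}$ over $\fe_0$.
\item The dimension of $\fk_{m-3,2m-2}$ is at most the number of holes of length $m$ through $v$.
\end{itemize}

We now apply \eqref{split} and the inductive hypothesis. Statement (2) is immediate. In each weight,
$$\dim\fe_0=\dim\fe(S_1)_0+\dim\fe(S_2)_0-\dim\fe(S_0)_0.$$
The exponents $\nu_j$ satisfy the same identity, because every clique lies in $S_1$ or $S_2$. This proves (1).

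Similarly, the space in (3) equals $\fe_{m-3,2m-2}$, and it generates $\fe_{m-3}$ over $\fe_0$. The graphs $\Gamma[S_2]$ and $\Gamma[S_0]$ have the same holes. So the dimension of this space is at most the number of holes of length $m$ through $v$ plus the number in $S_1$. This is the total number of such holes, and Lemma \ref{holelemma} gives (3) and (4).
\end{proof}

\subsection{The Minimal Model}

\begin{theorem}\label{mainthm}
Let $C\neq\P^1$, let $\Gamma$ be any graph, and put $\ell=\ell(\Gamma)$.
\begin{enumerate}
\item The graded dimensions of $L$ are given by \eqref{lcs}.
\item $\fg_j=0$ for $0<j<\ell-3$.
\item If $\ell<\infty$, then the classes $\xi_Z$ for the holes of length $\ell$ form a minimal generating set of the $L$-module $\fg_{\ell-3}$.
\item For every $m\geq4$, the classes $\xi_Z$ for the holes of length $m$ are linearly independent in $\fg_{m-3}$.
\end{enumerate}
\end{theorem}
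\begin{proof}
Grade $A_\Gamma$ by the number of factors $g_e$, and give $\LL(A_\Gamma)$ the dual grading. The differential of $\LL(A_\Gamma)$ is the sum of the differential of $\LL(A_\Gamma,0)$, which preserves this grading, and the dual of $d$, which raises it by one. We obtain a spectral sequence of Lie algebras from $\fe$ to $\fg$. Its differentials preserve weight and lower degree by one.

Let $4\leq m\leq\ell$ be an integer. Statement (2) follows from Proposition \ref{algebraprop}(2). The elements of $\fe_0$ and the classes $\xi_Z$ are represented by chains that are killed by both parts of the differential. By Proposition \ref{algebraprop}(4), the same is true of every element of $\fe_{m-3}$. Taking $m=4$, we see that no differential leaves degree one. Hence $\gr L=\fe_0$, which proves (1).

Now take $m=\ell<\infty$. Then $\gr\fg_{\ell-3}$ is a quotient of $\fe_{\ell-3}$, so the $\xi_Z$ generate $\fg_{\ell-3}$. By Proposition \ref{algebraprop}(3), $\fe_{\ell-2,2\ell-2}=0$, so they remain linearly independent. They all have the same weight, and $L$ has positive weights, so they generate minimally. This proves (3).

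For (4), apply (3) to the cycle $\Gamma[Z]$ and use the first statement of Lemma \ref{holelemma}.
\end{proof}

Theorem \ref{standard}(4) translates this into a statement about the space.

\begin{corollary}\label{minimalmodel}
Let $C\neq\P^1$. The subalgebra of the minimal model of $X_\Gamma$ generated in degrees $\leq\ell-3$ is $\Omega(L)$, and $\pi_j\Q_\infty(X_\Gamma)=0$ for $2\leq j\leq\ell-3$. If $\Gamma$ has a hole of length $m$, then $\pi_{m-2}\Q_\infty(X_\Gamma)\neq0$. In particular, this range cannot be extended for any graph that is not chordal.
\end{corollary}

\begin{corollary}\label{kpo}
For any nonempty graph $\Gamma$ and any smooth connected complex curve $C$, the following are equivalent.
\begin{enumerate}
\item $X_\Gamma$ is rationally $K(\pi,1)$.
\item $\Omega(L)$ is the minimal model of $X_\Gamma$.
\item $A_\Gamma$ is Koszul for its grading by degree.
\item $\Gamma$ is chordal and $C\neq\P^1$.
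\end{enumerate}
\end{corollary}
\begin{proof}
Conditions (1) and (2) both say that $\fg=\fg_0$, and (3) says that $\fe=\fe_0$. For $C\neq\P^1$, the equivalence follows from Theorem \ref{mainthm} and Proposition \ref{algebraprop}.

If $C=\P^1$, then $A_\Gamma$ is not generated in degree one, so (3) fails. An orbit map $SU(2)\to X_\Gamma$ followed by a coordinate projection to $\P^1$ is the Hopf map. Hence $\pi_3\Q_\infty(X_\Gamma)\neq0$, and (1) fails.
\end{proof}

\begin{remark}
If $g\geq1$ and $k\leq1$, then $L$ is generated in weight one, so $\dim L_p$ is the rank of the $p$-th lower central series quotient of $\pi_1X_\Gamma$. If $g=0$, then $L$ is generated in weight two, and that rank is $\dim L_{2p}$. Thus \eqref{lcs} is a lower central series formula for every graph and for each of the curves considered in \cite{BH}.
\end{remark}

\begin{remark}
Theorem \ref{dualitythm} holds in all degrees, but the model $\Omega(D_\Gamma)$ is usually not minimal. We have not found a closed formula for the Hilbert series of $H_j(D_\Gamma)$ when $j\geq\ell-3$. We also do not know whether the spectral sequence from $\fe$ to $\fg$ always degenerates.
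\end{remark}

The last example treats two graphs that are not chordal, one without triangles and one with them.

\begin{example}
Let $C$ be an elliptic curve, and let $\phi_p$ be the rank of the $p$-th lower central series quotient of $\pi_1X_\Gamma$.
\begin{enumerate}
\item Let $\Gamma$ be the cycle $1234$. Then $D_\Gamma$ is generated by the $a_v,b_v,\sigma_v$, the six $c_{uv}$, and $s_{13},s_{24}$. We have $\sum\nu_jy^j=4+4(y-1)=4y$, so
$$\prod_p(1-t^p)^{\phi_p}=(1-2t)^4.$$
The module $\fg_1$, whose completion is $\pi_2\Q_\infty(X_\Gamma)$, is generated by one nonzero class of weight $6$.
\item Let $\Gamma$ be the cone over a cycle of length five. Then $\sum\nu_jy^j=6+10(y-1)+5(y-1)^2=1+5y^2$, so
$$\prod_p(1-t^p)^{\phi_p}=(1-t)^2(1-2t-t^2)^5.$$
This gives $\phi_1=12$, $\phi_2=10$, and $\phi_3=20$. Here $\pi_2\Q_\infty(X_\Gamma)=0$. The module $\fg_2$, whose completion is $\pi_3\Q_\infty(X_\Gamma)$, is generated by one nonzero class of weight $8$.
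\end{enumerate}
\end{example}

\begin{thebibliography}{BMPP17}

\bibitem[Bez94]{bez}
R.~Bezrukavnikov. Koszul DG-algebras arising from configuration spaces. \emph{Geom. Funct. Anal.}, 4:119--135, 1994.

\bibitem[BG76]{BG}
A.~K. Bousfield and V.~K. A.~M. Gugenheim. On PL de Rham theory and rational homotopy type. \emph{Mem. Amer. Math. Soc.}, 8(179), 1976.

\bibitem[BH14]{BH}
C.~Bibby and J.~Hilburn. Quadratic-linear duality and rational homotopy theory of chordal arrangements. arXiv:1409.6748, 2014.

\bibitem[Bib13]{bibby}
C.~Bibby. Cohomology of abelian arrangements. arXiv:1310.4866, 2013.

\bibitem[BMPP17]{BMPP}
B.~Berceanu, D.~A. M\u acinic, \c S.~Papadima, and C.~R. Popescu. On the geometry and topology of partial configuration spaces of Riemann surfaces. \emph{Algebr. Geom. Topol.}, 17:1163--1188, 2017.

\bibitem[Dup15]{dupont}
C.~Dupont. The Orlik--Solomon model for hypersurface arrangements. \emph{Ann. Inst. Fourier}, 65:2507--2545, 2015.

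\bibitem[EGHP05]{EGHP}
D.~Eisenbud, M.~Green, K.~Hulek, and S.~Popescu. Restricting linear syzygies: algebra and geometry. \emph{Compos. Math.}, 141:1460--1478, 2005.

\bibitem[EH07]{EH}
M.~Eastwood and S.~Huggett. Euler characteristics and chromatic polynomials. \emph{European J. Combin.}, 28:1553--1560, 2007.

\bibitem[FHT01]{FHT}
Y.~F\'elix, S.~Halperin, and J.-C. Thomas. \emph{Rational homotopy theory}. Springer, 2001.

\bibitem[Fr\"o75]{froberg}
R.~Fr\"oberg. Determination of a class of Poincar\'e series. \emph{Math. Scand.}, 37:29--39, 1975.

\bibitem[KL25]{KL}
A.~Khoroshkin and D.~Lyskov. Graphical configuration spaces, contractads and formality. arXiv:2509.21255, 2025.

\bibitem[LFS09]{LFS}
P.~Lima-Filho and H.~Schenck. Holonomy Lie algebras and the LCS formula for subarrangements of $A_n$. arXiv:0901.0256, 2009.

\bibitem[LLM26]{LLM}
T.~Le, C.~Lowen, and J.~McCullough. Koszul Orlik--Solomon algebras from non-supersolvable arrangements. arXiv:2609.03836, 2026.

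\bibitem[LV12]{LV}
J.-L. Loday and B.~Vallette. \emph{Algebraic operads}. Springer, 2012.

\bibitem[OT92]{OT}
P.~Orlik and H.~Terao. \emph{Arrangements of hyperplanes}. Springer, 1992.

\bibitem[Pos93]{positselski}
L.~E. Positselski. Nonhomogeneous quadratic duality and curvature. \emph{Funktsional. Anal. i Prilozhen.}, 27(3):57--66, 1993.

\bibitem[Pri70]{priddy}
S.~B. Priddy. Koszul resolutions. \emph{Trans. Amer. Math. Soc.}, 152:39--60, 1970.

\bibitem[PS02]{PS}
\c S.~Papadima and A.~I. Suciu. Higher homotopy groups of complements of complex hyperplane arrangements. \emph{Adv. Math.}, 165:71--100, 2002.

\bibitem[PY99]{PY}
\c S.~Papadima and S.~Yuzvinsky. On rational $K[\pi,1]$ spaces and Koszul algebras. \emph{J. Pure Appl. Algebra}, 144:157--167, 1999.

\bibitem[Qui69]{quillen}
D.~Quillen. Rational homotopy theory. \emph{Ann. of Math. (2)}, 90:205--295, 1969.

\bibitem[SS02]{SS}
H.~K. Schenck and A.~I. Suciu. Lower central series and free resolutions of hyperplane arrangements. \emph{Trans. Amer. Math. Soc.}, 354:3409--3433, 2002.

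\bibitem[SY97]{SY}
B.~Shelton and S.~Yuzvinsky. Koszul algebras from graphs and hyperplane arrangements. \emph{J. London Math. Soc. (2)}, 56:477--490, 1997.

\bibitem[Ter86]{terao}
H.~Terao. Modular elements of lattices and topological fibration. \emph{Adv. Math.}, 62:135--154, 1986.

\end{thebibliography}

\end{document}
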